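\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cG}{{\cal G}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cT}{{\cal T}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\bigtriangleup$\vskip 0.3cm}

\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rmk}[df]{Remark}
\theoremstyle{plain}
\newtheorem{lm}[df]{Lemma}
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}

\begin{document}

\title{\bf Garnier systems on minimal nilpotent orbits, del Pezzo surfaces
and Okamoto's canonical transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
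\maketitle

\begin{abstract}
We realize the Garnier system in $n$ variables as the isomonodromy equations of
a linear system with one simple and one double pole, whose residue lies in the
minimal nilpotent orbit of type $D_{n+3}$. We then construct its analogues of
types $E_6$, $E_7$, $E_8$. These are Hamiltonian systems in $4$, $6$, $8$
variables on the moduli spaces of marked del Pezzo surfaces of degree $3$, $2$,
$1$. We prove that they are completely integrable and have the Painlev\'e
property for all values of the parameters. In each type $\Delta$, the extension
of $\Aut(\Delta)$ by the root lattice acts by birational canonical
transformations. For $D_4$ this is Okamoto's affine Weyl group of type $F_4$,
and for $E_6$, $E_7$, $E_8$ it includes the Cremona transformations.
\end{abstract}

\section{Introduction}

The {\it Garnier system}\/ $\cG_n$ \cite{Gar,IKSY} extends the sixth Painlev\'e
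equation to $n$ independent variables. In Schlesinger form it reads
\begin{equation}
\dd A_i=-\sum_{j\neq i}[A_i,A_j]\,\dd\log(u_i-u_j),\qquad i=1,\dots,n+3,
\label{gar}\end{equation}
where the $A_i$ are $2\times2$ matrices with eigenvalues $\pm\theta_i/2$ and
sum zero, taken up to simultaneous conjugation, and the points $u_i\in\PP^1$
are taken up to M\"obius transformations.

Mazzocco \cite{Maz} proved that $\cG_n$ also governs the isomonodromic
deformations of
\begin{equation}
{\dd Y\over\dd z}=\left(T+{V\over z}\right)Y,
\label{irreg}\end{equation}
with $T$ diagonal and $V$ a diagonalizable $(n+2)\times(n+2)$ matrix of rank
two (we omit a scalar shift of $V$). For $n=1$ she obtained a conjugate
$\tilde w$ of Okamoto's transformation $w_2$ \cite{Ok} by subtracting from $V$
one of its eigenvalues. For $n>1$ this changes the rank of $V$, which supports
the conjecture of Sakai and Tsuda, reported in \cite{Maz}, that $\cG_n$ has no
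such symmetry.

Her theorem is an instance of Harnad's duality \cite{Har}. The duality and the
scalar shift have since been developed in great generality for linear systems
with values in $\mathfrak{gl}(N)$ \cite{Bo2,HF,Bo3,Ya}. For $n>1$ the shift
turns (\ref{gar}) into a Schlesinger system of another size. The known
symmetries of $\cG_n$ itself, found by Tsuda and Suzuki \cite{Ts,Su}, include
an affine Weyl group of type $B_{n+3}$. For $n=1$, Noumi and Yamada \cite{NY}
gave an $\mathfrak{so}(8)$ Lax pair, different from the one below, on which
the affine Weyl group of type $D_4$ acts by gauge transformations. Hamiltonian
systems in one independent variable with affine symmetry of type $E$ appear in
\cite{FS,Sa}.

In this paper we let $V$ in (\ref{irreg}) run over the {\it minimal nilpotent
orbit}\/ of a simple Lie algebra with root system $\Delta=D_r$ or $E_r$. To
each root $\alpha$ we attach a classical determinant $D_\alpha$, depending on
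$r$ points of $\PP^1$ in type $D$ and on $r$ points of $\PP^2$ in type $E$. If
$V_\alpha$ are the root components of $V$, we call $\cG(\Delta)$ the system
whose Hamiltonians are the coefficients of the one--form
\begin{equation}
K=\sum_{\alpha>0}V_\alpha V_{-\alpha}\,\dd\log D_\alpha .
\label{ham}\end{equation}
For $E_6$, for instance, $K$ has $21$ non-zero terms. Twenty have a pole where
three of the six points are collinear, and one where all six lie on a conic.
After reduction by the maximal torus we obtain the following systems, each with
$r$ parameters.
\begin{center}
\begin{tabular}{c|l|c|c}
$\Delta$ & the variables are moduli of & variables & order\\ \hline
$D_{n+3}$ & $n+3$ points on $\PP^1$ & $n$ & $2n$\\
$E_6$ & cubic surfaces & $4$ & $10$\\
$E_7$ & del Pezzo surfaces of degree $2$ & $6$ & $20$\\
$E_8$ & del Pezzo surfaces of degree $1$ & $8$ & $42$
\end{tabular}
\end{center}

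We show that $\cG(D_{n+3})$ is $\cG_n$, with no restriction on the parameters,
and that Mazzocco's matrix is a corner block of our $V$. All $n+3$ poles now
play the same role, and the whole affine group of type $F_4$ ($n=1$) or
$B_{n+3}$ ($n>1$) acts on the single linear system (\ref{irreg}).

The other three systems are, to our knowledge, new. The isomonodromy equations
of (\ref{irreg}) were written down for every reductive group by Boalch
\cite{Bo1}, with $T$ as the independent variable. We find that on the minimal
orbit they depend on $T$ only through a del Pezzo surface. For $E_8$ these
surfaces lie on a hypersurface in the moduli space, and (\ref{ham}) supplies a
further commuting flow transverse to it. We prove the Painlev\'e property on
the whole moduli space, and we give explicit generators for the action of the
affine Weyl group. We do not claim that these are all the birational
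symmetries, so the Sakai--Tsuda conjecture is not addressed here.

The parallel between points on a line and del Pezzo surfaces, as the types $D$
and $E$ of one construction, is due to Sekiguchi \cite{Se}. Our starting point
was the theorem of Hacking, Keel and Tevelev \cite{HKT} that the units on these
moduli spaces correspond to the linear relations among the squares of the
roots. The trigonometric system used in the proofs is a classical counterpart
of Toledano Laredo's trigonometric Casimir connection \cite{TL}.

The plan is as follows. In Section 2 we state the main theorem and prove its
parts on integrability and isomonodromy. Section 3 treats the Painlev\'e
property and Section 4 the birational canonical transformations. In Section 5
we return to $w_2$. The Appendix contains a version with parameters of the
theorem of Miwa and Malgrange.

\section{Isomonodromic interpretation of the systems $\cG(\Delta)$}

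Let $\Delta$ be $D_r$ with $r\geq4$, or $E_r$ with $r=6,7,8$. Let $\g$ be the
corresponding Lie algebra, $G$ its adjoint group, and $H\subset G$ a maximal
torus with Lie algebra $\h$. We identify $\h$ with $\h^*$ by the invariant form
with $(\alpha,\alpha)=2$, choose root vectors with $(e_\alpha,e_{-\alpha})=1$,
and write
$$
V=\theta+\sum_{\alpha\in\Delta}V_\alpha e_\alpha,\qquad\theta\in\h,\qquad
v=\ad V.
$$
The minimal nilpotent orbit $\cO$ is the orbit of any $e_\alpha$. Its dimension
is $4r-6$ in type $D$ and $22,34,58$ in type $E$. For $V\in\cO$ and $X\in\g$,
\begin{equation}
v^2X=-2(V,X)V,
\label{min}\end{equation}
as one checks at $V=e_\alpha$. Hence $v^3=0$. Since
$(V,[vX,vX'])=-(v^3X,X')$ and, by the Leibniz rule, $v^3[X,X']=3v[vX,vX']$, we
get
\begin{equation}
(V,[vX,vX'])=0,\qquad v[vX,vX']=0.
\label{cub}\end{equation}

Given closed one--forms $\eta_\alpha=\eta_{-\alpha}$ on some manifold, consider
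the system
\begin{equation}
\dd V=[B,V],\qquad B=\sum_{\alpha\in\Delta}V_\alpha e_\alpha\,\eta_\alpha,
\qquad V\in\cO.
\label{sys}\end{equation}
It is Hamiltonian for the bracket $\{F,F'\}=(V,[\nabla F,\nabla F'])$, with
$K=\sum_{\alpha>0}V_\alpha V_{-\alpha}\eta_\alpha$. As $K$ is $H$--invariant,
$\theta$ is constant and (\ref{sys}) induces a system on the affine Poisson
variety $\cM=\overline\cO/\!/H$. The functions of $\theta$ are Casimirs on
$\cM$, and a generic level set of $\theta$ has dimension $\dim\cO-2r$. This is
the order listed in the Introduction.

For $T\in\h$ and $\eta_\alpha=\dd\log f(\alpha(T))$, we call (\ref{sys}) the
{\it rational system}\/ if $f(t)=t$ and the {\it trigonometric system}\/ if
$f(t)=\sinh t$. The meaning of the first is known.

\begin{thm}[\cite{JMU,Bo1}]
If $V(T)$ solves the rational system, with $T\in\h$ regular, then the monodromy
data of (\ref{irreg}) are locally constant.
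\end{thm}

Put $k=2$ in type $D$ and $k=3$ in type $E$. We write a root as an integer
vector $\alpha=(m_1,\dots,m_r)$, of {\it degree}\/ $d=\sum m_j/k$. The scalar
product is $\sum m_jm_j'$ in type $D$ and $\sum m_jm_j'-dd'$ in type $E$.
Coordinates on $\h$ are defined by $\alpha(T)=\sum m_jt_j$. Let
$p_1,\dots,p_r\in\CC^k$. Up to sign and order, the non-zero entries of a root
are one of the following, and we define $D_\alpha(p)=-D_{-\alpha}(p)$
accordingly, up to a constant factor.
\begin{itemize}
\item $(1,-1)$: $D_\alpha$ is a non-zero constant.
\item $(1^k)$: $D_\alpha$ is the determinant of the $k$ vectors concerned.
\item $(1^6)$, in type $E$: $D_\alpha$ is the determinant of the six quadratic
monomials evaluated at the six vectors concerned.
\item $(2,1^7)$, in type $E_8$: $D_\alpha$ is the $10\times10$ determinant
formed by the values of the cubic monomials at the seven $p_j$ with $m_j=1$ and
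by their three first derivatives at the remaining vector.
\end{itemize}
Counting degrees, for $g\in GL_k$ and $c_j\in\CC^*$ we have
\begin{equation}
D_\alpha(c_1gp_1,\dots,c_rgp_r)=(\det g)^{d^2}\prod_jc_j^{\,dm_j}\;D_\alpha(p).
\label{hom}\end{equation}
Let $\cP$ be the set where no $D_\alpha$ vanishes, and let $\cT$ be its
quotient by $GL_k\times(\CC^*)^r$. In type $D$, $\cT$ is the moduli space of
$r$ distinct points of $\PP^1$. In type $E$ it is the moduli space of marked
del Pezzo surfaces of degree $9-r$, obtained by blowing up the points
\cite{DO}. We embed $\cT$ in $\cP$ by making $p_1,\dots,p_{k+1}$ the standard
projective frame and giving the other vectors first coordinate $1$.

\begin{df}
$\cG(\Delta)$ is the system (\ref{sys}) on $\cP$ with
$\eta_\alpha=\dd\log D_\alpha$.
\end{df}

We can now state the main theorem. Let $Q$ be the root lattice.

\begin{thm}\label{main}
\begin{enumerate}
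\item[(i)] $\cG(\Delta)$ is completely integrable, and the system that it
induces on $\cM$ descends from $\cP$ to $\cT$.
\item[(ii)] For $p_j=(1,t_j^2)$ in type $D$, and $p_j=(1,t_j,t_j^3)$ in type
$E$, it coincides on $\cM$ with the isomonodromy equations of (\ref{irreg}).
\item[(iii)] $\cG(D_{n+3})$ is the Garnier system (\ref{gar}), with
$\theta=(\theta_1,\dots,\theta_{n+3})$ arbitrary.
\item[(iv)] Along any solution, every $H$--invariant polynomial in $V$ extends
to a meromorphic function on the universal cover of $\cT$.
\item[(v)] The affine action of $\Aut(\Delta)\ltimes Q$ on $\theta$ lifts to an
action on $\cT\times\cM$ by birational canonical transformations that preserve
$\cG(\Delta)$.
\end{enumerate}
\end{thm}

The proof compares $\cG(\Delta)$ with the rational and trigonometric systems by
means of the next two lemmata.

\begin{lm}\label{quad}
Let $q$ be a one--form with values in the quadratic forms on $\h$. Replacing
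$\eta_\alpha$ by $\eta_\alpha+q(\alpha)$ replaces $K$ by $K-q(\theta)$. It
therefore changes neither the system on $\cM$ nor the Poisson brackets of the
Hamiltonians.
\end{lm}

\pf For $a,b\in\h$, (\ref{min}) gives
$$
-\sum_{\alpha\in\Delta}\alpha(a)\alpha(b)V_\alpha V_{-\alpha}
=(va,vb)=-(a,v^2b)=2(\theta,a)(\theta,b).
$$
Thus $\sum_{\alpha>0}q(\alpha)V_\alpha V_{-\alpha}=-q(\theta)$ for every
quadratic form $q$.\epf

\begin{lm}\label{det}
Let $f(t)$ be $t$ or $\sinh t$. Put $p(t)=(1,f(t)^2)$ in type $D$ and
$p(t)=(f'(t),f(t),f(t)^3)$ in type $E$. The constant factors in the $D_\alpha$
can be chosen so that, for every root,
\begin{equation}
D_\alpha(p(t_1),\dots,p(t_r))=f(\alpha(T))\prod_{i<j}f(t_i-t_j)^{m_im_j}.
\label{fact}\end{equation}
For $f=\sinh$, the resulting map $T\mapsto[p]\in\cT$ is rational in the
$e^{t_j}$ and dominant.
\end{lm}

\pf In degree zero both sides of (\ref{fact}) are constant. In type $D$ the
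lemma follows from $f(t+s)f(t-s)=f(t)^2-f(s)^2$.

In type $E$ take first $f=\sinh$. After a linear change of coordinates,
$p(t)=(e^t,e^{-t},e^{3t}-e^{-3t})$. This parametrizes the smooth points of the
nodal cubic $F=X_1X_2X_3-X_1^3+X_2^3=0$. The forms of degree $d=1,2,3$ restrict
to the $3d$--dimensional space with basis
$$
e^{3dt}+(-1)^de^{-3dt},\quad e^{(3d-2)t},\ e^{(3d-4)t},\ \dots,\ e^{-(3d-2)t}.
$$
The determinant of this basis at $s_1,\dots,s_{3d}$ is a sum of two Vandermonde
determinants. It equals a non-zero constant times
$\sinh(\sum s_i)\prod_{i<j}\sinh(s_i-s_j)$, which proves (\ref{fact}) for
$d=1,2$.

For $d=3$ and $m_i=2$, use a basis of cubics containing $F$, and take the three
derivatives at $p(t_i)$ along $p(t_i)$, $p'(t_i)$ and $(0,0,1)$. These vectors
have constant non-zero determinant. The column of $F$ has a single non-zero
entry, $\partial F/\partial X_3=1$. The complementary minor is the confluent
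case $s_1=s_2=t_i$ of the determinant above, and (\ref{fact}) follows.

The case $f(t)=t$ is obtained by replacing $t$ with $\varepsilon t$, applying
${\rm diag}(1,\varepsilon^{-1},\varepsilon^{-3})$ and letting
$\varepsilon\to0$. The powers of $\varepsilon$ match because
$1+\sum_{i<j}m_im_j=4d^2$.

Finally, the pencil of cubics through eight general points contains an
irreducible nodal cubic that is smooth at these points. All irreducible nodal
cubics are projectively equivalent, so the map is dominant.\epf

We fix the constants as in (\ref{fact}). The exponents in (\ref{hom}) and
(\ref{fact}) are quadratic forms in $\alpha$. Lemma \ref{quad} therefore gives
the descent to $\cT$ and part (ii) of Theorem \ref{main}. It also shows that
{\it the pull-back of $\cG(\Delta)$ by the dominant map of Lemma \ref{det}
coincides on $\cM$ with the trigonometric system}. The forms $\eta_\alpha$ are
closed, so integrability means that the Hamiltonians are in involution. By
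dominance, part (i) follows from the next lemma.

\begin{lm}
The Hamiltonians of the trigonometric system are in involution on $\cO$.
\end{lm}

\pf Put $c_\alpha=\coth\alpha(T)$ and
$N_{\alpha\beta\gamma}=([e_\alpha,e_\beta],e_\gamma)V_\alpha V_\beta V_\gamma$.
For $a,b\in\h$,
$$
\{K(a),K(b)\}=(V,[B(a),B(b)])=\sum_{\alpha+\beta+\gamma=0}
N_{\alpha\beta\gamma}\,\alpha(a)\beta(b)\,c_\alpha c_\beta ,
$$
because the terms with $\beta=-\alpha$ are odd in $\alpha$ and cancel. As
$N_{\alpha\beta\gamma}$ is alternating, we may replace $\alpha(a)\beta(b)$ by
$\frac12(\alpha(a)\beta(b)-\beta(a)\alpha(b))$, which is invariant under cyclic
permutations of $\alpha,\beta,\gamma$. We may then replace $c_\alpha c_\beta$
by $\frac13(c_\alpha c_\beta+c_\beta c_\gamma+c_\gamma c_\alpha)=-\frac13$. The
sum becomes $-\frac13(V,[va,vb])$, and this vanishes by (\ref{cub}).\epf

\noindent{\bf Proof of part (iii).} Let $r=n+3$ and write
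$$
V=\begin{pmatrix}M&M'\\ M''&-M^T\end{pmatrix}\in\mathfrak{so}(2r),
$$
with $M',M''$ antisymmetric and $\theta_i=M_{ii}$. The orbit $\cO$ consists of
the elements of rank two with $V^2=0$. An element of rank two is a decomposable
bivector, so
$$
M_{ij}=\langle a_i,b_j\rangle,\qquad M'_{ij}=\langle a_i,a_j\rangle,\qquad
M''_{ij}=\langle b_i,b_j\rangle.
$$
Here $\langle\,,\rangle$ is the determinant, and the vectors $a_i,b_i$ span
$\CC^2$ and are unique up to $SL_2$. Let $R_i=-b_i\langle a_i,\cdot\rangle$,
which has eigenvalues $0,-\theta_i$, and let $A_i$ be its traceless part. From
$b\langle a,\cdot\rangle-a\langle b,\cdot\rangle=\langle a,b\rangle\,{\rm Id}$
we get $b_i\langle a_i,\cdot\rangle+a_i\langle b_i,\cdot\rangle=-2A_i$. Hence
$V^2=0$ if and only if $\sum A_i=0$.

The torus acts by $(a_i,b_i)\mapsto(c_ia_i,c_i^{-1}b_i)$, and the entries of
the $R_i$ generate its invariants. Thus $\cM$ is the space of the data
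$(A_i,\theta_i)$ in (\ref{gar}), modulo conjugation.

By Lemma \ref{quad} with
$q(\alpha)=-\sum_{i<j}m_im_j\eta_{ij}$, where
$\eta_{ij}=\dd\log\langle p_i,p_j\rangle$, we may attach $\eta_{ij}$ to the
roots of degree zero and $0$ to the others. The system is then induced by
$$
\dd a_i=\sum_{j\ne i}M_{ij}a_j\,\eta_{ij},\qquad
\dd b_i=-\sum_{j\ne i}M_{ji}b_j\,\eta_{ij}.
$$
This gives $\dd R_i=-\sum_{j\neq i}[R_i,R_j]\eta_{ij}$, which is (\ref{gar})
for $p_i=(1,u_i)$.\epf

\begin{rmk}\label{corner}
Send $u_r$ to infinity by taking $p_r=(0,1)$, so that $\eta_{ir}=0$. The block
$(M_{ij})_{i,j\leq n+2}$ then satisfies the rational equations of
$\mathfrak{gl}(n+2)$ in the variables $u_i$. It is the matrix that \cite{Maz}
associates with the residues $R_1,\dots,R_{n+2}$. The parameters called
$\theta_i$ and $\theta_\infty$ there are our $-\theta_i$ and $\theta_r$.
\end{rmk}

The Garnier system deforms a local system on $\PP^1$ minus $r$ points. For
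$E_6$ and $E_7$ there is a similar local system on the surface itself.

\begin{prop}
Let $r=6$ or $7$. A solution of $\cG(E_r)$ defines a family of flat projective
connections with constant monodromy, with fibre $\PP^5$ or $\PP^{11}$, on the
complements of the $27$ or $56$ exceptional curves in the corresponding del
Pezzo surfaces.
\end{prop}

\pf The solution $V$ also solves $\cG(E_{r+1})$ and is independent of
$p_{r+1}$. The linearization of $\cG(E_{r+1})$ along it is a flat connection on
the tangent space to the orbit, and it respects the grading by $m_{r+1}$. Let
$U$ be the span of the $e_\lambda$ with $m_{r+1}=1$, and let $E_\lambda$ be the
projection on $\CC e_\lambda$. On $vU$ the connection is
\begin{equation}
\dd\phi=[B,\phi]-\sum_\lambda vE_\lambda\phi\;\dd\log D_\lambda .
\label{surf}\end{equation}
The space $vU$ and its counterpart with $m_{r+1}=-1$ make up the normal space
of one orbit in the other. So $\dim vU$ is $(34-22)/2=6$ or $(58-34)/2=12$.

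The roots $\lambda$ correspond to the exceptional curves. As functions of
$p_{r+1}$, the non-constant $D_\lambda$ are the equations of the images of
these curves in $\PP^2$. The component of (\ref{surf}) along the rescaling of
$p_{r+1}$ is $-v\,\ad\xi$, where $\lambda(\xi)$ is the degree of $\lambda$. By
(\ref{min}), on $U$ we have $v^2=0$ and $v(\ad\xi)v=(\theta,\xi)v$. This
component is therefore scalar on $vU$, and (\ref{surf}) descends to a flat
projective connection on the total space of the family.\epf

\section{The Painlev\'e property}

We first embed the trigonometric system in a Schlesinger system. For
$\lambda\in\Delta\cup\{0\}$ let $E_\lambda$ be the projection of $\g$ on the
weight space of weight $\lambda$, and put $w_\lambda=e^{2\lambda(T)}$.

\begin{lm}\label{fuchs}
Let $V$ solve the trigonometric system along a curve on which the $w_\lambda$
are pairwise distinct. Up to simultaneous conjugation, the endomorphisms
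$C_\lambda=-vE_\lambda$ and $v/2$ of the space $v\g$ solve the Schlesinger
equations with poles $w_\lambda$ and $0$.
\end{lm}

\pf Let $\partial$ be the derivative along the curve. Put $a=\ad\partial T$,
$b=\ad B(\partial T)$ and
$N=\sum_\lambda N_\lambda E_\lambda$, where $N_\lambda=\coth(\zeta-\lambda(T))$.
Consider
\begin{equation}
\partial_\zeta\phi=-vN\phi,\qquad\partial\phi=(b+vNa)\phi .
\label{pair}\end{equation}
Since $\partial v=[b,v]$, both equations preserve the condition $\phi\in v\g$.
Using $\partial N=-(\partial_\zeta N)a$, we find the curvature
$$
\partial(-vN)-\partial_\zeta(vNa)+[b+vNa,vN]=v\big([b,N]+N[a,v]N\big).
$$
The diagonal blocks of $b$ and $[a,v]$ vanish, and the other blocks satisfy
$b_{\lambda\mu}=\coth((\lambda-\mu)(T))\,[a,v]_{\lambda\mu}$. The addition
formula $\coth((\lambda-\mu)(T))(N_\mu-N_\lambda)=1-N_\lambda N_\mu$ gives
$[b,N]=[a,v]-N[a,v]N$. So the curvature is $v[a,v]$, which vanishes on $v\g$ by
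(\ref{cub}).

In the variable $w=e^{2\zeta}$, the compatible pair (\ref{pair}) reads
$$
\partial_w\phi=\Big({v\over2w}+\sum_\lambda{C_\lambda\over w-w_\lambda}\Big)\phi,
\qquad
\partial\phi=\Big(b+va-\sum_\lambda{C_\lambda\,\partial w_\lambda\over
w-w_\lambda}\Big)\phi .
$$
Trivialize $v\g$ along the curve by the solutions of
$\partial\phi=(b+va)\phi$. This removes the term $b+va$ and leaves
Schlesinger's Lax pair.\epf

\begin{lm}\label{traces}
Every $H$--invariant polynomial on $\cO$ is a rational function of $\theta$ and
of the traces of products of the $C_\lambda$.
\end{lm}

\pf By induction on the height, all integer relations among the roots are
generated by those of the forms $\alpha+(-\alpha)=0$ and
$\alpha+\beta+\gamma=0$. So it suffices to obtain $V_\alpha V_{-\alpha}$ and
$V_\alpha V_\beta V_\gamma$.

Given $\alpha+\beta+\gamma=0$, some root $\lambda$ is neither in the plane of
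these roots nor orthogonal to it. Its products with $\alpha,\beta,\gamma$ are
$-1,0,1$ in some order. After a change of sign and the action of the Weyl group
of the plane, they occur in this order. Then $\mu=\lambda+\alpha$ and
$\nu=\mu+\beta$ are roots. The traces can be computed on $\g$, since
$vE_\lambda$ maps $\g$ into $v\g$. Hence ${\rm Tr}\,C_\mu C_\lambda$ and
${\rm Tr}\,C_\nu C_\mu C_\lambda$ are non-zero constant multiples of
$V_\alpha V_{-\alpha}$ and $V_\alpha V_\beta V_\gamma$.\epf

Lemma \ref{fuchs} gives no information where two of the $w_\lambda$ collide, or
at configurations that lie on no nodal cubic. We cross these loci by deforming
the solution to $V=0$ and using the following extension theorem of Levi and
Thullen \cite{Siu}. {\it Let $Z$ be a proper analytic subset of a connected
complex manifold. A meromorphic function on the complement of $Z$ which extends
meromorphically across a neighbourhood of one point of each irreducible
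component of $Z$ extends to the whole manifold.}
\vskip0.3cm

\noindent{\bf Proof of part (iv).} Cut the torus of the $e^{t_j}$ by a general
subvariety of dimension $\dim\cT$. By Lemma \ref{det} we obtain a proper
algebraic subset $Z\subset\cT$ and a finite unramified covering of
$\cT\setminus Z$ contained in the torus, on which the $w_\lambda$ are pairwise
distinct. In particular $T$ is a holomorphic function on the universal cover
${\cal U}$ of $\cT\setminus Z$.

Let the given solution take the value $V^0$ at a point $p^0\notin Z$. The root
subgroups generate $G$, so for a suitable sequence of roots the polynomial map
$$
\sigma(s)=s_0\exp(s_1\ad e_{\alpha_1})\cdots\exp(s_l\ad e_{\alpha_l})V^0,
\qquad s\in S=\CC^{l+1},
$$
has dense image in $\overline\cO$. Let $F$ be an $H$--invariant polynomial, and
let $F(p,s)$ be its value on the solution with $V(p^0)=\sigma(s)$. The space
$v\g$ has a frame at $p^0$ that is polynomial in $s$. By Lemmata \ref{fuchs}
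and \ref{traces} and Proposition \ref{mal} of the Appendix, $F(p,s)$ is
meromorphic on ${\cal U}\times S$.

Let $\tilde\cT$ be the universal cover of $\cT$ and $\tilde Z$ the preimage of
$Z$. The coefficients of $\cG(\Delta)$ are holomorphic on all of $\cT$, and
$V=0$ is a solution. Along any given path, the solution therefore stays
holomorphic when $s$ is small enough. By part (i), $F(p,s)$ is holomorphic in a
neighbourhood of $\tilde\cT\times\{0\}$.

It follows that continuation along a loop in $\tilde\cT\setminus\tilde Z$ does
not change $F(p,s)$ for small $s$, and hence for all $s$. So $F(p,s)$ is
meromorphic on $(\tilde\cT\setminus\tilde Z)\times S$. Every irreducible
component of $\tilde Z\times S$ meets $\tilde\cT\times\{0\}$. By the extension
theorem, $F(p,s)$ is meromorphic on $\tilde\cT\times S$. It is holomorphic
along $\{p^0\}\times S$, so we may restrict it to $s=(1,0,\dots,0)$.\epf

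\section{Birational canonical transformations}

In this section we prove part (v). We start with the finite part of the group.

\begin{lm}\label{finite}
$\Aut(\Delta)$ acts on $\cT\times\cM$ by canonical transformations that
preserve $\cG(\Delta)$.
\end{lm}

\pf An element of $\Aut(\Delta)$ lifts to an automorphism of $\g$ that
preserves $\h$, uniquely up to $H$. Applied to both $T$ and $V$, it preserves
the Poisson bracket and the rational and trigonometric systems. It remains to
see that the action on $T$ descends to $\cT$. This is classical \cite{DO,Se},
and we check it on generators.

Permutations of the $t_j$ permute the points. The map $T\mapsto-T$, and in type
$D$ every change of signs, acts trivially on $\cT$. For $D_4$ the additional
generator $t_i\mapsto t_i-\frac12\sum t_j$ preserves
$f(t_1-t_2)f(t_1+t_2)f(t_3-t_4)f(t_3+t_4)$ and the two similar products. So it
preserves the cross--ratio.

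For $E_r$ the additional generator is the reflection in $(1,1,1,0,\dots,0)$,
\begin{equation}
t_i\mapsto t_i-\tfrac23(t_1+t_2+t_3)\quad(i\leq3),\qquad
t_j\mapsto t_j+\tfrac13(t_1+t_2+t_3)\quad(j>3).
\label{crem}\end{equation}
By (\ref{fact}), in a frame proportional to $p_1,p_2,p_3$ the coordinates of
$p_j$ are $f(t_j-t_2)f(t_j-t_3)f(t_j+t_2+t_3)$ and its cyclic permutations. Six
different factors occur, and (\ref{crem}) replaces each coordinate by the
product of the three factors that it lacks. This is the Cremona transformation
$(X_1:X_2:X_3)\mapsto(X_1^{-1}:X_2^{-1}:X_3^{-1})$.\epf

The affine reflections will be Schlesinger transformations in the sense of
\cite{JM}. To cover all of $\cT$ in type $E_8$, we construct them for a
difference analogue of (\ref{irreg}),
\begin{equation}
Y(z+1)=L(z)Y(z),\qquad L(z)=e^{2T}E(z),\qquad E(z)=\exp(V/z).
\label{diff}\end{equation}
A difference Lax pair for the sixth Painlev\'e equation is studied in
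\cite{OR}. We compute in the adjoint representation, where $E$ is a polynomial
in $1/z$, and we assume $\sinh\alpha(T)\neq0$ for all roots.

\begin{lm}\label{lax}
A function $V(T)\in\cO$ solves the trigonometric system modulo the action of
$H$ if and only if there is a $\g$--valued one--form $\Omega$, polynomial in
$z$, such that $\dd L=\Omega(z+1)L-L\,\Omega(z)$.
\end{lm}

\pf Put $\Omega_0=2z\,\dd T+B+[\dd T,V]$. We have
$\Ad(e^{-2T})(B+[\dd T,V])=B-[\dd T,V]$. Moreover, for $a\in\h$, $v^3=0$ gives
$2z(1-\Ad E)a=(1+\Ad E)[a,V]$. Hence, for $\Omega=\Omega_0+C$, the condition in
the lemma becomes
$$
(\dd E-[B,E])E^{-1}=\Ad(e^{-2T})C(z+1)-\Ad(E)C(z).
$$
The left hand side is $(\dd V-[B,V])/z+O(z^{-2})$. If $C$ has leading term
$C_jz^j$, then $C_j$ is fixed by $\Ad(e^{-2T})$, so $C_j\in\h$. For $j\geq1$,
the $\h$--component of the coefficient of $z^{j-1}$ gives $jC_j=0$. Thus $C$ is
independent of $z$ and $\h$--valued, and the condition reduces to
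$\dd V=[B+C,V]$.\epf

Fix a root $\alpha$. In the rest of this section $\beta$ runs over the roots
with $(\beta,\alpha)=1$, and $\beta'=\alpha-\beta$. The $e_\beta$ and
$e_\alpha$ span a Heisenberg algebra, whose only non-zero brackets are
$[e_\beta,e_{\beta'}]=n_\beta e_\alpha$. We use the standard coordinates on
$\cO$ attached to it (compare \cite{Jo}). By the Bruhat decomposition, the
points with $V_{-\alpha}=1$ are uniquely written as
$$
V=\Ad(\nu)e_{-\alpha},\qquad
\nu=\exp\Big(\sum_\beta x_\beta e_\beta+ye_\alpha\Big).
$$
Expanding the exponential gives
\begin{equation}
V_{-\beta'}=-n_\beta x_\beta,\qquad
\theta=y\alpha+\tfrac12\sum_\beta\pi_\beta\,\beta,\qquad
\pi_\beta=n_\beta x_\beta x_{\beta'}=-\pi_{\beta'},
\label{theta}\end{equation}
and in particular $(\theta,\alpha)=2y$. Any point with $V_{-\alpha}\neq0$ is
brought to this form by $H$.

\begin{lm}\label{affine}
Let $s_\alpha$ be the reflection in $\alpha$. The formulae
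\begin{equation}
[\tilde p]=s_\alpha[p],\qquad
\tilde x_\beta={D_\beta(p)\over D_{\beta-\alpha}(p)}\,x_\beta,\qquad
\tilde y=1-y
\label{R}\end{equation}
define a birational canonical transformation of $\cT\times\cM$. It preserves
$\cG(\Delta)$, and $\tilde\theta=s_\alpha\theta+\alpha$.
\end{lm}

\pf The map commutes with the stabilizer of $e_{-\alpha}$ in $H$. If every
$D_\gamma$ is multiplied by $e^{q(\gamma,\gamma)}$, with $q$ a symmetric
bilinear form, then $\tilde x_\beta$ is multiplied by $e^{\xi(\beta)}$, where
$\xi(\gamma)=q(\alpha,2\gamma-(\gamma,\alpha)\alpha)$. As $\xi$ is linear and
$\xi(\alpha)=0$, this is the action of an element of that stabilizer. By
(\ref{hom}), (\ref{R}) is well defined on $\cT\times\cM$, and it is clearly
birational. By (\ref{fact}) we may replace $D_\gamma$ in it by
$\sinh\gamma(T)$.

The factors multiplying $x_\beta$ and $x_{\beta'}$ are reciprocal. So the
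$\pi_\beta$ are unchanged, and (\ref{theta}) gives
$\tilde\theta=s_\alpha\theta+\alpha$. As a function on $\cO$,
$x_\beta=-V_{-\beta'}/(n_\beta\sqrt{V_{-\alpha}})$. The Heisenberg relations
show that $\{x_\beta,x_{\beta'}\}=1/n_\beta$ and that all other brackets among
the $x_\beta$ and $y$ vanish. Hence the map is canonical.

By Lemma \ref{lax}, it remains to realize (\ref{R}) by a gauge transformation
$L\mapsto g(z+1)Lg(z)^{-1}$ with $g$ and $g^{-1}$ polynomial in $z$. Write
$T=T_0+\frac12\tau\alpha$, where $\tau=\alpha(T)$. Multiplying in the
Heisenberg group, we get $\nu^{-1}e^{2T}\nu=e^T\exp(u+\kappa e_\alpha)e^T$,
where
$$
u=2\sum_\beta\sinh\beta(T)\,x_\beta e_\beta,\qquad
\kappa=2y\sinh\tau-\tfrac12\sum_\beta\pi_\beta\,e^{(\beta'-\beta)(T)}.
$$
Conjugation by $(\nu e^{\tau\alpha/2})^{-1}$ therefore brings $L$ to the form
\begin{equation}
e^{T_0}\exp(u+\kappa e_\alpha)\,e^{T_0}S_\tau(z),\qquad
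S_\tau(z)=\begin{pmatrix}e^\tau&0\\ 1/z&e^{-\tau}\end{pmatrix},
\label{normal}\end{equation}
where $S_\tau$ is taken in the $SL_2$ of the root $\alpha$.

Let $g(z)=\exp(-2z\sinh\tau\;e_\alpha)$. It commutes with $e^{T_0}$ and with
$\exp(u+\kappa e_\alpha)$, and a $2\times2$ computation gives
$g(z)S_\tau(z)g(z)^{-1}=S_{-\tau}(z)$. The gauge transformation by $g$ thus
preserves the form (\ref{normal}) and acts by
$$
(T_0,\tau,u,\kappa)\mapsto(T_0,-\tau,u,\kappa-2\sinh\tau).
$$
These are exactly the data of $(s_\alpha T,\tilde x,\tilde y)$, because
$\beta(s_\alpha T)=(\beta-\alpha)(T)$ and $\beta'-\beta$ is orthogonal to
$\alpha$.\epf

\noindent{\bf Proof of part (v).} On $\theta$, the transformations of Lemmata
\ref{finite} and \ref{affine} generate $\Aut(\Delta)\ltimes Q$. We must show
that a product of them which acts trivially on $\theta$ is the identity. Such a
product fixes $T$, on which each generator acts by its linear part. For generic
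$T$ and $V$ it is realized by $\tilde L=g(z+1)Lg(z)^{-1}$, where $g$ is
polynomial in $z$ with values in $\Aut(\g)$.

There is a formal series $F=1+O(1/z)$ such that
$$
F(z+1)^{-1}L(z)F(z)=\Lambda(z):=e^{2T}(1+1/z)^\theta .
$$
Indeed, the root components of order $z^{-j}$, $j\geq1$, are removed by a
factor $\exp(Xz^{-j})$, because $1-\Ad(e^{-2T})$ is invertible on the root
spaces. The $\h$--component of order $z^{-j}$, $j\geq2$, is adjusted by
$\exp(Xz^{1-j})$ with $X\in\h$.

Let $\tilde F$ be the corresponding series for $\tilde L$, which has the same
$\Lambda$. Then $J=\tilde F^{-1}gF$ is a formal Laurent series in $1/z$ with
$J(z+1)\Lambda=\Lambda J(z)$. The $w_\lambda$ are distinct, so comparison of
leading terms shows that the off--diagonal blocks of $J$ vanish. The diagonal
blocks are periodic, hence constant. Thus the polynomial
$g=\tilde FJF^{-1}$ equals the constant $J$. An automorphism of $\g$ that
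preserves every root space lies in $H$, so $\tilde V=V$ in $\cM$.\epf

\begin{rmk}
The same group acts on the irregular system (\ref{irreg}). With
$x=\sum x_\beta e_\beta$ one has
$$
\Ad(\nu^{-1})(T+V/z)=T+[T,x]+(\theta,T)e_\alpha+e_{-\alpha}/z.
$$
The gauge transformation $\exp(-\alpha(T)ze_\alpha)$ replaces the first term by
$s_\alpha T$, subtracts $\alpha(T)e_\alpha$ from the third, and fixes the other
two. This is (\ref{R}) with $\alpha$ fixed and each $D_\gamma$ replaced by
$\gamma(T)$.
\end{rmk}

\section{Okamoto's $w_2$ transformation}

For $\Delta=D_4$ the group $\Aut(\Delta)\ltimes Q$ is the affine Weyl group of
type $F_4$. It contains the reflection
\begin{equation}
\theta_i\mapsto\theta_i-\tfrac12(\theta_1+\theta_2+\theta_3+\theta_4),
\label{oka}\end{equation}
which fixes the cross--ratio, as we saw in Lemma \ref{finite}.

\begin{prop}
The transformation of $\cG(D_4)$ attached to (\ref{oka}) is the transformation
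$\tilde w$ of \cite{Maz}. Thus $\tilde w$ is induced by an outer automorphism
of $\mathfrak{so}(8)$.
\end{prop}

\pf The reflection fixes the roots of degree zero and reverses the degree of
the others. Its lift can be adjusted by $H$ to be the identity on
$\mathfrak{sl}(4)$. It then acts on the block $M$ by
$M\mapsto M-\frac12({\rm Tr}\,M)\,{\rm Id}$. By Remark \ref{corner},
$\frac12{\rm Tr}\,M$ is the eigenvalue of the $3\times3$ corner called $\rho_1$
in \cite{Maz}. Subtracting $\rho_1$ from this corner is the transformation
$\tilde w$.\epf

The reflection (\ref{oka}) is not a signed permutation. It exists because of
triality, whose role for the monodromy data of the sixth Painlev\'e equation is
discussed in \cite{BP}. For $n>1$, $\Aut(D_{n+3})$ consists of signed
permutations only, and Theorem \ref{main} gives the affine Weyl group of type
$B_{n+3}$, in agreement with \cite{Su}.

In type $E$ a reflection that mixes the parameters reappears, now for systems
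in several variables. It acts on $\theta$ by the formula (\ref{crem}). Unlike
$\tilde w$, it also moves the independent variables, by a Cremona
transformation.

\begin{rmk}
The exceptional systems contain Garnier systems. A root subsystem of type $D_l$
spans a subalgebra of $\g$, whose minimal orbit lies in $\cO$. This orbit is
invariant under the trigonometric system, which restricts on it to the
trigonometric system of type $D_l$. The inclusions $D_5\subset E_6$,
$D_6\subset E_7$ and $D_8\subset E_8$ therefore realize $\cG_2$, $\cG_3$ and
$\cG_5$, with arbitrary parameters, as invariant subvarieties. In the last case
the eight parameters of $\cG_5$ are coordinates on $\h$, and $W(E_8)$ contains
the reflection
$$
\theta_i\mapsto\theta_i-\tfrac14(\theta_1+\dots+\theta_8),
$$
the direct analogue of (\ref{oka}). It is a symmetry of $\cG(E_8)$ that carries
one copy of $\cG_5$ to another.
\end{rmk}

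\section*{APPENDIX}

Miwa \cite{Mi} and Malgrange \cite{Mal} proved that the solutions of the
Schlesinger equations are meromorphic. Section 3 needs joint meromorphy in the
poles and the initial values, so we recall Malgrange's argument in that form.

\begin{prop}\label{mal}
Let the initial values of a solution of the Schlesinger equations, at fixed
distinct poles $w_1,\dots,w_m\in\CC$, be holomorphic functions of $s\in\CC^l$.
Then the solution is meromorphic on the product of $\CC^l$ with the universal
cover of the configuration space of the poles.
\end{prop}

\pf We use the following fact \cite[\S4]{Mal}. Let $X$ be a connected complex
manifold, and take a holomorphic vector bundle on $\PP^1\times X$ which is
framed along $\{\infty\}\times X$ and trivial on one fibre $\PP^1$. Then it is
trivial on the fibres outside a hypersurface of $X$, and the trivialization
that extends the framing is meromorphic.

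Let $\Phi(w)$ be a fundamental matrix of the Fuchsian system, and draw small
disjoint circles around the $w_j$. For $w_j'$ close to $w_j$, the matrix
$g_j=\Phi(w-w_j'+w_j)\Phi(w)^{-1}$ is single--valued near the $j$--th circle
and holomorphic in $(w',s)$. It is the identity when $w_j'=w_j$. Take the $g_j$
as transition functions. We obtain matrices $\Psi_0$ outside the circles and
$\Psi_j$ inside them, holomorphic and invertible in $w$ and meromorphic in
$(w',s)$, with $\Psi_0=\Psi_jg_j$ and $\Psi_0(\infty)=1$.

The matrix $\hat\Phi=\Psi_0\Phi$ equals $\Psi_j\Phi(w-w_j'+w_j)$ inside the
$j$--th circle. By Liouville's theorem,
$$
(\partial_w\hat\Phi)\hat\Phi^{-1}=\sum_j{C_j\over w-w_j'},\qquad
(\partial_{w'_j}\hat\Phi)\hat\Phi^{-1}=-{C_j\over w-w_j'}.
$$
So the $C_j(w',s)$ form the required solution, and they are meromorphic.

How close $w'$ must be depends only on the positions of the poles, and not on
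the residues. For $s$ near any given value, we can start again from any
configuration at which the solution is holomorphic, and such configurations are
dense. Finitely many steps continue the solution along any path.\epf

\begin{thebibliography}{99}

\bibitem{Bo1} P. Boalch, $G$-bundles, isomonodromy, and quantum Weyl groups,
{\it Int. Math. Res. Not.} (2002), 1129--1166.

\bibitem{Bo2} P. Boalch, From Klein to Painlev\'e via Fourier, Laplace and
Jimbo, {\it Proc. London Math. Soc.} 90 (2005), 167--208.

\bibitem{Bo3} P. Boalch, Simply-laced isomonodromy systems, {\it Publ. Math.
IH\'ES}\/ 116 (2012), 1--68.

\bibitem{BP} P. Boalch and R. Paluba, Symmetric cubic surfaces and $G_2$
character varieties, arXiv:1305.6594.

\bibitem{DO} I. Dolgachev and D. Ortland, {\it Point sets in projective spaces
and theta functions}, Ast\'erisque 165 (1988).

\bibitem{FS} K. Fuji and T. Suzuki, Coupled Painlev\'e VI system with
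$E_6^{(1)}$ symmetry, arXiv:math-ph/0701041.

\bibitem{Gar} R. Garnier, Sur des \'equations diff\'erentielles du troisi\`eme
ordre dont l'int\'egrale g\'en\'erale est uniforme\dots, {\it Ann. Sci. \'Ecole
Norm. Sup.} 29 (1912), 1--126.

\bibitem{HKT} P. Hacking, S. Keel and J. Tevelev, Stable pair, tropical, and
log canonical compact moduli of del Pezzo surfaces, arXiv:math/0702505.

\bibitem{HF} Y. Haraoka and G. Filipuk, Middle convolution and deformation for
Fuchsian systems, {\it J. London Math. Soc.} 76 (2007), 438--450.

\bibitem{Har} J. Harnad, Dual isomonodromic deformations and moment maps to
loop algebras, {\it Comm. Math. Phys.} 166 (1994), 337--365.

\bibitem{IKSY} K. Iwasaki, H. Kimura, S. Shimomura and M. Yoshida, {\it From
Gauss to Painlev\'e}, Vieweg, 1991.

\bibitem{JMU} M. Jimbo, T. Miwa and K. Ueno, Monodromy preserving deformation
of linear ordinary differential equations with rational coefficients I,
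{\it Physica D}\/ 2 (1981), 306--352.

\bibitem{JM} M. Jimbo and T. Miwa, Monodromy preserving deformation of linear
ordinary differential equations with rational coefficients II,
{\it Physica D}\/ 2 (1981), 407--448.

\bibitem{Jo} A. Joseph, Minimal realizations and spectrum generating algebras,
{\it Comm. Math. Phys.} 36 (1974), 325--338.

\bibitem{Mal} B. Malgrange, Sur les d\'eformations isomonodromiques I, in
{\it Math\'ematique et Physique}, Progr. Math. 37, Birkh\"auser, 1983,
401--426.

\bibitem{Maz} M. Mazzocco, Irregular isomonodromic deformations for Garnier
systems and Okamoto's canonical transformations, arXiv:nlin/0306020.

\bibitem{Mi} T. Miwa, Painlev\'e property of monodromy preserving deformation
equations and the analyticity of $\tau$ functions, {\it Publ. RIMS}\/ 17
(1981), 703--721.

\bibitem{NY} M. Noumi and Y. Yamada, A new Lax pair for the sixth Painlev\'e
equation associated with $\widehat{\mathfrak{so}}(8)$, arXiv:math-ph/0203029.

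\bibitem{Ok} K. Okamoto, Studies on the Painlev\'e equations I, {\it Ann. Mat.
Pura Appl.} 146 (1987), 337--381.

\bibitem{OR} C. Ormerod and E. Rains, A symmetric difference-differential Lax
pair for Painlev\'e VI, arXiv:1603.04393.

\bibitem{Sa} Y. Sasano, Second order polynomial Hamiltonian systems with
$\tilde W(E_6^{(1)})$, $\tilde W(E_7^{(1)})$ and $W(E_8^{(1)})$-symmetry,
arXiv:0705.3137.

\bibitem{Se} J. Sekiguchi, Cross ratio varieties for root systems, {\it Kyushu
J. Math.} 48 (1994), 123--168.

\bibitem{Siu} Y.-T. Siu, {\it Techniques of extension of analytic objects},
Marcel Dekker, 1974.

\bibitem{Su} T. Suzuki, Affine Weyl group symmetry of the Garnier system,
{\it Funkcial. Ekvac.} 48 (2005), 203--230.

\bibitem{TL} V. Toledano Laredo, The trigonometric Casimir connection of a
simple Lie algebra, {\it J. Algebra}\/ 329 (2011), 286--327.

\bibitem{Ts} T. Tsuda, Birational symmetries, Hirota bilinear forms and special
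solutions of the Garnier systems in 2-variables, {\it J. Math. Sci. Univ.
Tokyo}\/ 10 (2003), 355--371.

\bibitem{Ya} D. Yamakawa, Fourier--Laplace transform and isomonodromic
deformations, {\it Funkcial. Ekvac.} 59 (2016), 315--349.

\end{thebibliography}

\end{document}
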